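\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{The $D_{\pi}$-property on products of $D_{\pi}$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{teor}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{mainth}{Main Theorem}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a set of odd primes and let the finite group $G=AB$ be a product of two $D_\pi$-subgroups. We prove that $G$ is a $D_\pi$-group if and only if it has a Hall $\pi$-subgroup and has no composition factor in six explicit families of groups of Lie type. Every member of these families gives a true exception, and none of them occurs when $A$ and $B$ are $\pi$-separable. This extends a theorem of Kazarin, Mart\'{\i}nez-Pastor and P\'erez-Ramos on products of $\pi$-decomposable groups.
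\end{abstract}

\section{Introduction}

Throughout, group means finite group. By the theorem of Kegel and Wielandt, a product of two nilpotent subgroups is soluble, and so Sylow's theorems hold in it for every set of primes $\pi$. One may ask how much of this survives under hypotheses on the factors which refer to one set $\pi$ only. Following P.~Hall \cite{Hall}, a group $G$ is said to satisfy:
\begin{itemize}\itemsep=0pt
\item[$E_\pi$] when it has a Hall $\pi$-subgroup;
\item[$D_\pi$] when it has a single conjugacy class of Hall $\pi$-subgroups, and each of its $\pi$-subgroups lies in one of them.
\end{itemize}
We speak accordingly of $E_\pi$-groups and $D_\pi$-groups; the survey \cite{VR} describes what is known about them.

For a set $\pi$ of odd primes, Z.~Arad and E.~Fisman \cite{AF} showed that the product of a $\pi$-group and a $\pi'$-group satisfies $D_\pi$. L.~S.~Kazarin, A.~Mart\'{\i}nez-Pastor and M.~D.~P\'erez-Ramos then studied factors which are \emph{$\pi$-decomposable}, that is, direct products of a $\pi$-group and a $\pi'$-group. They settled the existence of Hall subgroups first, and dominance afterwards.

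\begin{teor}\textup{(\cite{KMP15})}\label{exist}
If $2\notin\pi$, a product of two $\pi$-decomposable subgroups satisfies $E_\pi$.
\end{teor}

\begin{teor}\textup{(\cite{KMP20})}\label{dom}
If $2\notin\pi$, a product of two $\pi$-decomposable subgroups satisfies $D_\pi$.
\end{teor}

Theorem~\ref{exist} fails already for soluble factors, since the alternating group $A_5=A_4C_5$ has no Hall $\{3,5\}$-subgroup. Our purpose is to show that the step from existence to dominance needs far less than $\pi$-decomposability. We assume only that the factors themselves satisfy $D_\pi$, and we determine all the obstructions.

Let $\pi$ be a set of odd primes, and write $\pi(n)$ and $\pi(G)$ for the sets of prime divisors of $n$ and $|G|$. We call a simple group $S$ \emph{$\pi$-critical} in the following two cases:
\begin{itemize}
\item[(C1)] $S$ is one of
$$L_p(q),\quad U_{2p}(q),\quad PSp_{2p}(q),\quad \Omega_{2p+1}(q),\quad P\Omega^+_{2p}(q),$$
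where $p\in\pi$, $q$ is a power of $p$, and $(\pi\cap\pi(S))\setminus\{p\}$ is a non-empty set of divisors of $q-1$, all greater than $p$;
\item[(C2)] $S=F_4(q)$ with $q$ even and $\{3,13\}\subseteq\pi\cap\pi(S)\subseteq\pi(q-1)$.
\end{itemize}
For $p=3$, (C1) includes $P\Omega_6^+(q)\cong L_4(q)$.

\begin{mainth}
Let $\pi$ be a set of odd primes, and let $G=AB$, where $A$ and $B$ are $D_\pi$-subgroups of $G$.
\begin{itemize}
\item[\textup{(a)}] $G$ satisfies $D_\pi$ if and only if it satisfies $E_\pi$ and has no $\pi$-critical composition factor.
\item[\textup{(b)}] If every composition factor of $A$ and of $B$ has a nilpotent Hall $\pi$-subgroup, then $G$ satisfies $D_\pi$ if and only if it satisfies $E_\pi$.
\end{itemize}
Moreover, every $\pi$-critical group is the socle of an almost simple group which is a product of two $D_\pi$-subgroups and satisfies $E_\pi$ but not $D_\pi$.
\end{mainth}

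Part (b) applies to factors with nilpotent Hall $\pi$-subgroups. By the Feit--Thompson theorem it also applies to all $\pi$-separable factors.

\begin{cor}\label{sep}
Let $\pi$ be a set of odd primes, and let $G=AB$, where $A$ and $B$ are $\pi$-separable. The following are equivalent:
\begin{itemize}\itemsep=0pt
\item[\textup{(i)}] $G$ satisfies $D_\pi$;
\item[\textup{(ii)}] $G$ satisfies $E_\pi$;
\item[\textup{(iii)}] $A_\pi B_\pi=B_\pi A_\pi$ for some Hall $\pi$-subgroups $A_\pi$ of $A$ and $B_\pi$ of $B$.
\end{itemize}
In particular, the product of a $\pi$-separable group and a $\pi'$-group satisfies $D_\pi$.
\end{cor}

Theorem~\ref{dom}, which is the closest earlier result, is the special case of Corollary~\ref{sep} in which (ii) is supplied by Theorem~\ref{exist}. Neither theorem is used in our proofs. The condition $2\notin\pi$ is needed, because $A_5=A_4C_5$ satisfies $E_{\{2,3\}}$ but not $D_{\{2,3\}}$. The simplest $\pi$-critical group is $L_3(27)$ with $\pi=\{3,13\}$. It is the product of a parabolic subgroup, which satisfies $D_\pi$, and a cyclic $\pi'$-group of order $757$.

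The main new difficulty is that subgroups of $D_\pi$-groups need not satisfy $D_\pi$, so the hypothesis does not pass to factorizers as it does in \cite{KMP20}. Proposition~\ref{red} overcomes this: each non-abelian composition factor of $G$ is the socle of an almost simple product of two $D_\pi$-groups. Its proof combines an orbit count of C.~E.~Praeger and C.~Schneider \cite{PS} with a bound of A.~Mar\'oti \cite{Mar} and a minimal supplement argument. For almost simple groups we use, as in \cite{KMP20}, primitive prime divisors and the maximal factorizations of M.~W.~Liebeck, C.~E.~Praeger and J.~Saxl \cite{LPS}. We also use the work of F.~Gross and D.~O.~Revin on Hall subgroups of odd order. The results thus depend on the classification of finite simple groups.

We write $n_\ell$ for the $\ell$-part of an integer $n$, and put $L_n^+(q)=L_n(q)$ and $L_n^-(q)=U_n(q)$. For a group of Lie type over $GF(q)$ we always write $q=p^e$ with $p$ prime. Subgroups of classical groups, such as $P_i$, $N_i$, $N_i^{\pm}$ and $\hat{\ }GL_a(q^b)$, are named as in \cite{LPS}.

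\section{Preliminary results}

The first lemma will mostly be used without reference.

\begin{lem}\label{hall}
Let $\pi$ be a set of primes and $N\unlhd G$.
\begin{itemize}\itemsep=0pt
\item[\textup{(a)}] \textup{(\cite{Hall})} If $G$ satisfies $E_\pi$, so do $N$ and $G/N$.
\item[\textup{(b)}] \textup{(\cite[Theorem 7.7]{RV})} $G$ satisfies $D_\pi$ if and only if both $N$ and $G/N$ do.
\item[\textup{(c)}] \textup{(\cite{Wie})} A group with a nilpotent Hall $\pi$-subgroup satisfies $D_\pi$.
\item[\textup{(d)}] \textup{(\cite[Theorem 8.1]{VR})} If $2\notin\pi$ and $|\pi\cap\pi(A_n)|\ge2$, then the alternating group $A_n$ does not satisfy $E_\pi$.
\end{itemize}
\end{lem}

\begin{lem}\textup{(\cite[Corollary 1.5]{Mar})}\label{maroti}
Let $d\ge4$. A permutation group of degree $k$ with no alternating composition factor of degree greater than $d$ has order at most $(d!)^{(k-1)/(d-1)}\le d^{\,k-1}$.
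\end{lem}

For a simple group $T$ of Lie type, $W(T)$ denotes the Weyl group of its $(B,N)$-pair. If $T$ is classical, the odd primes dividing $|W(T)|$ are those not exceeding a number $w(T)$. Here $w(L_n(q))=n$, and $w(T)=m$ when $T$ is one of
$$U_{2m}(q),\ \ U_{2m+1}(q),\ \ PSp_{2m}(q),\ \ \Omega_{2m+1}(q),\ \ P\Omega^+_{2m}(q),\ \ P\Omega^-_{2m+2}(q).$$
The next lemma consists of special cases of Revin's description of the simple $D_\pi$-groups.

\begin{lem}\textup{(\cite[Theorem 3]{Rev08}; see also \cite[Lemma 3]{MRV})}\label{dpi}
Let $\pi$ be a set of odd primes and $T$ a simple group of Lie type over $GF(q)$ with $|\pi\cap\pi(T)|\ge2$.
\begin{itemize}\itemsep=0pt
\item[\textup{(a)}] If $p\in\pi$, then $T$ satisfies $D_\pi$ if and only if $\pi\cap\pi(T)\subseteq\{p\}\cup\pi(q-1)$ and no prime in $\pi$ divides $|W(T)|$.
\item[\textup{(b)}] Let $p\notin\pi$ and $T=L_n^\eta(q)$. If $q-\eta$ is divisible by some prime in $\pi\cap\pi(T)$, but not by the smallest one, then $T$ does not satisfy $D_\pi$.
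\item[\textup{(c)}] If $T=F_4(q)$ is as in \textup{(C2)}, then $T$ does not satisfy $D_\pi$, while $Sp_8(q)$ and ${}^3D_4(q)$ do.
\end{itemize}
\end{lem}

\begin{lem}\textup{(\cite{Gro}, \cite{Rev09}; see \cite[Lemmas 9--11]{MRV})}\label{epi}
Let $\pi$ be a set of odd primes and $S$ a simple group satisfying $E_\pi$ but not $D_\pi$. Then $|\pi\cap\pi(S)|\ge2$ and one of the following holds:
\begin{itemize}\itemsep=0pt
\item[\textup{(1)}] $S$ is one of $O'N$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$.
\item[\textup{(2)}] $S=F_4(q)$, and $\pi\cap\pi(S)$ contains $\{3,13\}$ and is contained in $\pi(q-1)$ or in $\pi(q+1)$.
\item[\textup{(3)}] $S=L_n^\eta(q)$ with $p\notin\pi$. The smallest prime $r\in\pi\cap\pi(S)$ satisfies $r\le n$, $r\nmid q-\eta$, $(q^{r-1}-1)_r=r$ and $\lfloor n/(r-1)\rfloor=\lfloor n/r\rfloor$. All other primes in $\pi\cap\pi(S)$ divide $q-\eta$ and are greater than $n$.
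\item[\textup{(4)}] $S$ is of Lie type over $GF(q)$, with $p\in\pi$ dividing $|W(S)|$. All other primes in $\pi\cap\pi(S)$ divide $q-1$ and do not divide $|W(S)|$.
\end{itemize}
\end{lem}

We turn to factorizations. The following fact is standard.

\begin{lem}\label{factorizer}
Let $S$ be a non-abelian simple group, and let $H_0,K_0\le\Aut(S)$ with $S\subseteq H_0K_0$. Put $X=H_0S\cap K_0S$, $H=H_0\cap X$ and $K=K_0\cap X$. Then $X=HK=HS=KS$. Moreover, $H$ and $K$ have the same non-abelian composition factors as $H_0$ and $K_0$, respectively.
\end{lem}
\begin{proof}
Dedekind's law gives $X=HS=KS$. If $x\in X\subseteq H_0K_0$ is written as $x=hk$, then $h\in K_0S$ and $k\in H_0S$, so $x\in HK$. Finally, $H\cap S=H_0\cap S$, $K\cap S=K_0\cap S$, and $\Aut(S)/S$ is soluble.
\end{proof}

Let $X$ be almost simple with socle $S$. We call $X=HK$ a \emph{proper factorization} if $X=HS=KS$ and neither $H$ nor $K$ contains $S$. In that case no maximal subgroup of $X$ containing $H$ or $K$ contains $S$, so the results of \cite{LPS} apply.

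\begin{lem}\textup{(\cite{HLS}, \cite[Theorems A--C]{LPS})}\label{exc}
Let $X=HK$ be a proper factorization of an almost simple group with socle $S$. Then $S$ is neither $O'N$ nor $U_n(q)$ with $n$ odd and $q\notin\{2,3,5,8\}$. If $S$ is an exceptional group of Lie type, then one of the following holds:
\begin{itemize}\itemsep=0pt
\item[\textup{(a)}] $S=G_2(4)$;
\item[\textup{(b)}] $S=G_2(q)$ with $p=3$, and $H\cap S$ or $K\cap S$ is $SL_3(q)$ or $SL_3(q).2$;
\item[\textup{(c)}] $S=F_4(q)$ with $p=2$, and $H\cap S$ or $K\cap S$ is $Sp_8(q)$.
\end{itemize}
Furthermore, $F_4(q)=Sp_8(q)\,{}^3D_4(q)$ for every even $q$.
\end{lem}

\begin{lem}\textup{(\cite[Theorem A]{LPS})}\label{lps}
Let $X=M_1M_2$ be a proper factorization of an almost simple group with classical socle $S$ over $GF(q)$, where $M_1$ and $M_2$ are maximal in $X$. Assume that $q\ge8$, that $S$ is not $L_2(q)$, $L_3(8)$ or $U_3(8)$, and that $q$ is odd if $S$ is symplectic or orthogonal.

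If $S\neq P\Omega_8^+(q)$, then, up to interchanging $M_1$ and $M_2$, the factorization appears in Table~\ref{tab}. If $S=P\Omega_8^+(q)$, then each $M_i\cap S$ is isomorphic to one of
$$\Omega_7(q),\quad P_1,\quad \hat{\ }\big(\tfrac{q\mp1}{2}\times\Omega_6^{\pm}(q)\big).2^2,\quad (PSp_2(q)\otimes PSp_4(q)).2,\quad \Omega_8^-(q^{1/2}).$$
\end{lem}

\begin{table}[ht]
\small
$$\begin{array}{c|c|c|c}
S & M_1\cap S & M_2\cap S & \text{Conditions}\\ \hline
L_n(q) & \hat{\ }GL_a(q^b).b & P_1,\ P_{n-1} & n=ab\\
n\ge3 & PSp_n(q).c & P_1,\ P_{n-1},\ \mathrm{Stab}(V_1\oplus V_{n-1}) & n\text{ even}\\ \hline
U_n(q),\ n\ge3 & P_m,\ PSp_n(q).c & N_1 & n=2m\\ \hline
PSp_{2m}(q),\ m\ge2 & PSp_{2a}(q^b).b & P_1 & m=ab\\ \hline
\Omega_{2m+1}(q) & P_m & N_1^- & \\
m\ge3 & G_2(q) & P_1,\ N_1^{\pm},\ N_2^{\pm} & m=3\\
 & PSp_6(q).c & N_1^- & m=6,\ p=3\\
 & F_4(q) & N_1^- & m=12,\ p=3\\ \hline
P\Omega^-_{2m}(q),\ m\ge4 & \hat{\ }GU_m(q) & P_1,\ N_1 & m\text{ odd}\\ \hline
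P\Omega^+_{2m}(q) & P_m,\ P_{m-1} & N_1,\ N_2^- & \\
m\ge5 & \hat{\ }GL_m(q).2 & N_1 & \\
 & \hat{\ }GU_m(q).2 & N_1,\ P_1 & m\text{ even}\\
 & (PSp_2(q)\otimes PSp_m(q)).c & N_1 & m\text{ even}\\
 & \Omega_9(q).c & N_1 & m=8\\ \hline
\end{array}$$
\caption{The factorizations of Lemma~\ref{lps}; here $b$ is prime and $c\le2$.}\label{tab}
\end{table}

The corrections to \cite{LPS} collected in \cite[Section 2.2]{GLWX} concern groups outside the range of Lemma~\ref{lps}.

For $q=p^e\ge8$ and $i\ge3$, let $q_i$ be a prime modulo which $p$ has order $ei$; it exists by Zsigmondy's theorem \cite{Zsi}. Then $q_i\equiv1\pmod{ei}$, and $q_i$ divides $q^j-1$ if and only if $i$ divides $j$. Also $q_i$ does not divide $6ep(q^2-1)$. In particular, it does not divide the order of the outer automorphism group of a classical simple group over $GF(q)$.

\begin{lem}\label{two}
Let $p$ be odd and $e\ge3$, and let $Y=UV$ be a proper factorization of an almost simple group with socle $T$.
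\begin{itemize}\itemsep=0pt
\item[\textup{(a)}] If $T=L_m(q)$ with $m\ge4$, then $q_mq_{m-1}\nmid|V|$.
\item[\textup{(b)}] If $T=P\Omega^-_{2m}(q)$ with $m\ge3$, then $q_{2m}q_{2m-2}\nmid|V|$.
\item[\textup{(c)}] If $T=P\Omega^+_{2m}(q)$ with $m\ge5$ odd, then $q_mq_{2m-2}\nmid|V|$.
\item[\textup{(d)}] If $T=\Omega_{2m+1}(q)$ with $m\ge4$, and $q_{2m-2}$ divides $|V|$, then $V\cap T\le N_1^-$.
\item[\textup{(e)}] If $T=\Omega_7(q)$ and $q_3q_4$ divides $|V|$, then $V$ lies in a maximal subgroup of type $N_1^+$, and $U\cap T\le G_2(q)$.
\end{itemize}
\end{lem}
\begin{proof}
We inspect the orders of the subgroups in Table~\ref{tab}.

In (a), $q_m\nmid|M_2|$, and $q_{m-1}\nmid|M_1|$ because $q_{m-1}>m$.

In (b) with $m\ge4$, $q_{2m-2}\nmid|M_1|$ and $q_{2m}\nmid|M_2|$. For $m=3$ we have $T\cong U_4(q)$, where $q_6\nmid|M_1|$ and $q_4\nmid|M_2|$.

In (c), $q_{2m-2}\nmid|M_1|$ and $q_m\nmid|M_2|$. In (d), $q_{2m-2}\nmid|M_1|$.

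In (e), the orders of $P_3$ and $G_2(q)$ are prime to $q_4$, and those of $P_1$, $N_1^-$ and $N_2^{\pm}$ are prime to $q_3$.
\end{proof}

The last lemma passes from a factorization to one of a smaller almost simple group. This method is used throughout \cite{LX} and \cite{GLWX}.

\begin{lem}\label{desc}
Let $X=HK$ and $K\le M\le X$. Suppose that $M$ has exactly one non-abelian composition factor $T$, counting multiplicities. Let $\sigma$ be the set of primes not dividing $|M|/|T|$, and assume that some prime in $\sigma$ divides $|X:H|$. If $T$ is not a composition factor of $K$, then there is a proper factorization $Y=H_1K_1$ of an almost simple group with socle $T$ such that:
\begin{itemize}\itemsep=0pt
\item[\textup{(i)}] $H_1$ is a section of $H\cap M$ and has the same non-abelian composition factors as $H\cap M$;
\item[\textup{(ii)}] $K_1$ is a section of $K$ and has the same non-abelian composition factors as $K$;
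\item[\textup{(iii)}] $|K_1|_\ell=|K|_\ell$ for every $\ell\in\sigma$.
\end{itemize}
\end{lem}
\begin{proof}
We have $M=(H\cap M)K$ and $|M:H\cap M|=|X:H|$. Let $R$ be the soluble radical of $M$. Then $M/R$ is almost simple with socle $T$, and it is the product of the images $H_0$ of $H\cap M$ and $K_0$ of $K$. The index of $H_0$ is divisible by a prime in $\sigma$, so $T\not\le H_0$. By assumption $T\not\le K_0$. Now apply Lemma~\ref{factorizer} to $H_0$ and $K_0$. Statement (iii) holds because $|K|/|K_0\cap T|$ divides $|M|/|T|$.
\end{proof}

\section{The reduction to almost simple groups}

We first show that the hypothesis of the Main Theorem is inherited at each composition factor.

\begin{pro}\label{red}
Let $\pi$ be a set of at least two odd primes, let $G=AB$ be the product of two $D_\pi$-subgroups, and let $S$ be a non-abelian composition factor of $G$. Then there is an almost simple group $X$ with socle $S$ such that $X=HK=HS=KS$, where $H$ and $K$ are $D_\pi$-groups isomorphic to sections of $A$ and $B$, respectively.
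\end{pro}
\begin{proof}
Passing to a quotient, we may assume that $G$ has a normal subgroup $N=S_1\times\dots\times S_k$ with all $S_i\cong S$. Let $M$ be the kernel of the action of $G$ on $\{S_1,\dots,S_k\}$. The group
$$D=\{(a,b)\in A\times B\mid aN=bN\}$$
acts on the set $N$ by $n\mapsto a^{-1}nb$. This action is transitive, since every element of $N$ has the form $a^{-1}b$ with $a\in A$ and $b\in B$.

Put $R_i=\prod_{j\ne i}S_j$ and $\Gamma_i=N/R_i$, and identify $N$ with $\Gamma_1\times\dots\times\Gamma_k$. The element $(a,b)\in D$ maps the coset $nR_i$ onto $(a^{-1}nb)R_i^{\,b}$. So $D$ acts on the disjoint union $\Gamma$ of the sets $\Gamma_i$, compatibly with its action on $N$. It permutes the $\Gamma_i$ in the way that $a$ and $b$ both permute the $S_i$. Let $D_i$ be the stabilizer of $\Gamma_i$, and let $D_0=D\cap(M\times M)$ be the intersection of all the $D_i$. Then $D/D_0$ embeds in $AM/M$.

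\smallskip
\noindent(1) \emph{Each $D_i$ is transitive on $\Gamma_i$.}

This is \cite[Theorem 1.2]{PS}; here is a short argument. Let $\mathcal O$ be a $D$-orbit on $\Gamma$. The number of coordinates of $n\in N$ lying in $\mathcal O$ is invariant under $D$, so it does not depend on $n$. Varying only the $i$th coordinate shows that $\Gamma_i$ is contained in $\mathcal O$ or is disjoint from it. An element of $D$ taking one point of $\Gamma_i$ to another lies in $D_i$, and (1) follows.

\smallskip
Let $t\ge5$ be the second smallest prime in $\pi$, and let $\Delta_i$ be the set of $D_0$-orbits on $\Gamma_i$.

\smallskip
\noindent(2) \emph{$|\Delta_i|<t$ for some $i$.}

Since $D_0\unlhd D$, the group $D$ acts on $\Delta_1\times\dots\times\Delta_k$, and the natural map from $N$ onto this set is $D$-equivariant. So the action is transitive, and $D_0$ lies in its kernel. The group $AM/M$ is a permutation group of degree $k$ satisfying $D_\pi$. By Lemma~\ref{hall}(d) it has no alternating composition factor of degree greater than $t-1$. Hence Lemma~\ref{maroti} gives
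$$|\Delta_1|\cdots|\Delta_k|\le|D/D_0|\le|AM/M|\le(t-1)^{k-1},$$
which proves (2). We fix such an index $i$.

\smallskip
\noindent(3) \emph{There is a subgroup $F$ with $D_0\le F\le D_i$ such that $F$ is transitive on $\Gamma_i$ and $F/D_0$ satisfies $D_\pi$.}

Let $C$ be the kernel of $D_i$ on $\Delta_i$, and choose $F$ minimal subject to $D_0\le F\le D_i$ and $FC=D_i$. By minimality, $(F\cap C)/D_0$ lies in the Frattini subgroup of $F/D_0$, so it is nilpotent. The group $F/(F\cap C)$ embeds in $\Sym(\Delta_i)$. By (2) its order is divisible by at most one prime in $\pi$, so it satisfies $D_\pi$ by Sylow's theorems. Therefore $F/D_0$ satisfies $D_\pi$. By (1), $F$ is transitive on $\Delta_i$. As it contains $D_0$, it is transitive on $\Gamma_i$.

\smallskip
Let $F_A\le A$ and $F_B\le B$ be the two projections of $F$, and put
$$A^*=(A\cap M)F_A,\qquad B^*=(B\cap M)F_B.$$
Both groups normalize $S_i$. The normal subgroup $A\cap M$ of $A$ satisfies $D_\pi$, and $A^*/(A\cap M)$ is a homomorphic image of $F/D_0$. So $A^*$ satisfies $D_\pi$, and likewise $B^*$.

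Let $\rho\colon N_G(S_i)\to\Aut(S_i)$ be the conjugation map. It identifies $\Gamma_i$ with $S_i$, and $(a,b)\in F$ takes the identity of $\Gamma_i$ to $\rho(a)^{-1}\rho(b)$. By (3), $S_i\subseteq\rho(A^*)\rho(B^*)$. The result now follows from Lemmas~\ref{factorizer} and~\ref{hall}(b).
\end{proof}

The remainder of this section is devoted to the almost simple case.

\begin{pro}\label{as}
Let $\pi$ be a set of odd primes, and let $X=HK$ be a proper factorization of an almost simple group with socle $S$. Suppose that $H$ and $K$ satisfy $D_\pi$, and that $S$ satisfies $E_\pi$ but not $D_\pi$. Then $S$ is $\pi$-critical, and $H$ or $K$ has a non-abelian simple section containing a non-nilpotent $\pi$-subgroup.
\end{pro}

\subsection{The almost simple case for classical groups of Lie type}

In Lemmas~\ref{lin}--\ref{eight}, $X=HK$ is any proper factorization of an almost simple group with classical socle $S$ over $GF(q)$. We choose maximal subgroups $M_1\ge H$ and $M_2\ge K$. For $S\ne P\Omega_8^+(q)$ we name the factors so as to agree with Table~\ref{tab}.

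Each lemma locates a large composition factor of $H$ or $K$. Such information is also contained in the classification of all factorizations in \cite{LX} and \cite{GLWX}. We derive what we need directly from \cite{LPS}.

Whenever we apply Lemma~\ref{desc}, every prime divisor of $|M|/|T|$ divides $6ep(q^2-1)$, so all the primes $q_i$ belong to $\sigma$. The symbols $Y$, $H_1$ and $K_1$ always refer to that lemma. Note that a prime dividing $|X:M_1|$ divides both $|X:H|$ and $|K|$.

\begin{lem}\label{lin}
Let $S=L_n(q)$, where $n\ge3$ and $q\ge8$, with $q\ge11$ if $n\le4$. If $n\ne4$, then $L_{n-1}(q)$ is a composition factor of $K$. If $n=4$, then $H$ or $K$ has a section $L_2(q)$.
\end{lem}
\begin{proof}
The non-abelian composition factor of $M_2$ is $T=L_{n-1}(q)$.

\smallskip
\noindent\textbf{Case $n$ prime.} Here $M_1$ normalizes a Singer cycle, and $M_2$ is the stabilizer of a point or a hyperplane. So $X\le P\Gamma L_n(q)$, and $|M_1|$ divides $ne(q^n-1)/(q-1)$. Since $|M_1:M_1\cap M_2|=|X:M_2|=(q^n-1)/(q-1)$, we obtain
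$$|M_2:K|\le|H\cap M_2|\le ne<q^{n-2}.$$
Every proper subgroup of $T$ has index at least $q^{n-2}$, by \cite[Theorem 5.2.2]{KL}. Hence the image of $K$ modulo the soluble radical of $M_2$ contains $T$.

\smallskip
\noindent\textbf{Case $n$ composite.} Put $b=2$ if $M_1$ is of symplectic type. Then $b\le n/2$ in all cases. Apart from powers of $p$ and divisors of $2b(q-1)^2$, the index $|X:M_1|$ is the product of the numbers $q^i-1$ with $i\le n$ and $b\nmid i$. In particular it is divisible by $q_{n-1}$. We may suppose that $T$ is not a composition factor of $K$, and apply Lemma~\ref{desc}. If $n=4$, the previous case applied to $Y$ gives a section $L_2(q)$ of $H_1$ or $K_1$, as required.

Let $n\ge6$. Put $j=n-2$ if $b$ is odd, and $j=n-3$ if $b=2$. Then $q_{n-1}q_j$ divides $|X:M_1|$, and hence $|K_1|$. Because of the prime $q_{n-1}$, the group $K_1$ lies in a maximal subgroup of $Y$ of type $GL_{(n-1)/f}(q^f).f$ with $f$ prime, or of type $Sp_{n-1}(q)$. In the latter case we put $f=2$.

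Now $f$ divides $n-1$ but not $j$, and $2j>n-1$. So $q_j$ divides no number $q^{fi}-1$ with $fi\le n-1$, and therefore $q_j=f$. Since $q_j>j$ and $q_j\equiv1\pmod j$, this forces $f=n-1$ and $j=n-2$. Thus $n-1$ is prime and $b$ is odd. By the previous case, $L_{n-2}(q)$ is a composition factor of $H_1$, so $q_{n-2}$ divides $|M_1|$. This is false, because $b\nmid n-2$ and $q_{n-2}>b$.
\end{proof}

\begin{lem}\label{uni}
Let $S=U_n(q)$ with $n\ge6$ and $q\ge9$. Then $n$ is even, and $U_{n-1}(q)$ is a composition factor of $K$.
\end{lem}
\begin{proof}
By Table~\ref{tab}, $n$ is even and $M_2$ is of type $N_1$. The prime $q_{2n-2}$ divides $|S|$ but not $|M_1|$. By Lemma~\ref{exc}, an almost simple group with socle $U_{n-1}(q)$ has no proper factorization. So Lemma~\ref{desc} gives the result.
\end{proof}

In Lemmas~\ref{symp}--\ref{eight} we assume that \emph{$p$ is odd and $e\ge3$}.

\begin{lem}\label{symp}
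Let $S=PSp_{2m}(q)$ with $m\ge3$. Then $PSp_{2m-2}(q)$ is a composition factor of $K$.
\end{lem}
\begin{proof}
We use induction on $m$, and we may assume that $H=M_1$. The prime $q_{2m-2}$ divides $|S|$ but not $|M_1|$. If the statement fails, Lemma~\ref{desc} gives $Y=H_1K_1$ with socle $PSp_{2m-2}(q)$, where $q_{2m-2}$ divides $|K_1|$. So $K_1$ lies in a maximal subgroup of extension field type, and $H_1$ lies in one of type $P_1$.

Let $m\ge4$. By induction, $PSp_{2m-4}(q)$ is a composition factor of $H_1$, and hence of $M_1\cap M_2$. The non-abelian composition factors of $M_1\cap M_2$ are those of the stabilizer of a non-zero vector in $Sp_{2a}(q^b)$. There is none if $a=1$, and only $PSp_{2a-2}(q^b)$ if $a>1$. As $b>1$, this is a contradiction.

Let $m=3$, so that $M_1\cap S=PSp_2(q^3).3$. Then
$$|M_1\cap M_2|=\frac{|M_1|}{|X:M_2|}=|X:S|\,\frac{3q^3(q-1)}{2},$$
and so $|H_1|$ divides $3eq^3(q-1)$. On the other hand, $|H_1|$ is divisible by
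$$|PSp_4(q):PSp_2(q^2).2|=q^2(q^2-1)/2.$$
Thus $(q+1)/2$ divides $3e$, which is impossible for $q\ge3^e$ and $e\ge3$.
\end{proof}

\begin{lem}\label{odd}
Let $S=\Omega_{2m+1}(q)$. If $m\ge4$, then $P\Omega^-_{2m}(q)$ is a composition factor of $K$. If $m=3$, then $H$ or $K$ has a section $L_2(q)$.
\end{lem}
\begin{proof}
Suppose that $M_1\cap S\ne G_2(q)$. Then $M_2$ is of type $N_1^-$, and the primes $q_{2m}$ and $q_{2m-2}$ divide $|S|$ but not $|M_1|$. By Lemmas~\ref{desc} and~\ref{two}(b), $P\Omega^-_{2m}(q)$ is a composition factor of $K$. This group involves $L_2(q)$.

Suppose that $m=3$ and $M_1\cap S=G_2(q)$. One of $q_3$ and $q_6$ does not divide $|M_2|$, and so divides $|X:K|$. Apply Lemma~\ref{desc} to $H\le M_1$, with the roles of $H$ and $K$ reversed. Either $G_2(q)$ is a composition factor of $H$, or Lemma~\ref{exc} gives a section $L_3(q)$ of $H$ or $K$. Both groups involve $L_2(q)$.
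\end{proof}

\begin{lem}\label{minus}
Let $S=P\Omega^-_{2m}(q)$ with $m\ge4$. Then $m$ is odd, and $K$ has a composition factor $\Omega_{2m-1}(q)$ or $P\Omega^-_{2m-2}(q)$.
\end{lem}
\begin{proof}
By Table~\ref{tab}, $m$ is odd and $M_1\cap S=\hat{\ }GU_m(q)$. So $q_{2m-2}$ divides $|S|$ but not $|M_1|$, and Lemma~\ref{desc} is available.

If $M_2$ is of type $P_1$, then $T=P\Omega^-_{2m-2}(q)$. Since $m-1$ is even, no almost simple group with this socle has a proper factorization. So $T$ is a composition factor of $K$.

If $M_2$ is of type $N_1$, then $T=\Omega_{2m-1}(q)$. Suppose that $T$ is not a composition factor of $K$. By Lemma~\ref{odd} applied to $Y$, one of $H_1$ and $K_1$ has a composition factor $P\Omega^-_{2m-2}(q)$. It is not $H_1$, whose order is prime to $q_{2m-2}$. So it is $K_1$, and the result follows from Lemma~\ref{desc}(ii).
\end{proof}

\begin{lem}\label{plus}
Let $S=P\Omega^+_{2m}(q)$ with $m\ge5$. Then $H$ or $K$ has a composition factor $P\Omega^+_{2m-2}(q)$, $\Omega_{2m-1}(q)$ or $L_m(q)$.
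\end{lem}
\begin{proof}
In every row of Table~\ref{tab} for $S$, the prime $q_{2m-4}$ divides $|S|$ but not $|M_1|$. In the rows which require $m$ to be even, including the row with $m=8$, the same holds for $q_{m-1}$.

\smallskip
\noindent\textbf{Case $M_2\cap S=P_1$.} Here $m$ is even, so $q_{m-1}q_{2m-4}$ divides $|K|$. By Lemmas~\ref{desc} and~\ref{two}(c), $P\Omega^+_{2m-2}(q)$ is a composition factor of $K$.

\smallskip
\noindent\textbf{Case $M_2\cap S=N_1$ or $N_2^-$.} Assume that $\Omega_{2m-1}(q)$ is not a composition factor of $K$. We claim that
$$|K|_\ell\le|\Omega^-_{2m-2}(q)|_\ell\qquad\text{for }\ell\in\{q_m,q_{m-1}\}.$$
For $N_2^-$ this is clear. For $N_1$, Lemma~\ref{desc} gives $Y=H_1K_1$ with socle $T=\Omega_{2m-1}(q)$ and with $q_{2m-4}$ dividing $|K_1|$. By Lemma~\ref{two}(d), $K_1\cap T\le\Omega^-_{2m-2}(q).2$, and the claim follows from Lemma~\ref{desc}(iii).

Since
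$$|\Omega^+_{2m}(q)|/|\Omega^-_{2m-2}(q)|=q^{2m-2}(q^m-1)(q^{m-1}-1),$$
the product $q_mq_{m-1}$ divides $|X:K|$, and hence $|H|$. By the first paragraph, $M_1\cap S$ is therefore $P_m$, $P_{m-1}$ or $\hat{\ }GL_m(q).2$. Its non-abelian composition factor is $L_m(q)$. Lemma~\ref{desc} applied to $H\le M_1$, together with Lemma~\ref{two}(a), shows that $L_m(q)$ is a composition factor of $H$.
\end{proof}

\begin{lem}\label{eight}
Let $S=P\Omega_8^+(q)$. Then $H$ or $K$ has a composition factor $\Omega_7(q)$, $L_4(q)$ or $P\Omega_8^-(q^{1/2})$.
\end{lem}
\begin{proof}
The $q_4$-part of $|S|$ is $((q^2+1)_{q_4})^2$, while that of each subgroup listed in Lemma~\ref{lps} is $(q^2+1)_{q_4}$. So $q_4$ divides $|X:H|$ and $|X:K|$, and hence $|H|$ and $|K|$. By symmetry we may assume that $q_3$ divides $|K|$. Then $M_2$ has just one non-abelian composition factor $T$, which is one of the three groups in the statement.

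Suppose that $T$ is not a composition factor of $K$. Lemma~\ref{desc} gives $Y=H_1K_1$ with $q_3q_4$ dividing $|K_1|$. Table~\ref{tab} excludes $T=P\Omega_8^-(q^{1/2})$, and Lemma~\ref{two}(a) excludes $T=L_4(q)$. So $T=\Omega_7(q)$. By Lemma~\ref{two}(e), $H_1\cap T\le G_2(q)$, whence $q_4$ divides $|Y:H_1|$. Also $K_1$ lies in a subgroup of type $N_1^+$, whose non-abelian composition factor is $L_4(q)$. We apply Lemma~\ref{desc} once more, now to $Y=H_1K_1$. By Lemma~\ref{two}(a), $L_4(q)$ is a composition factor of $K_1$, and hence of $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{as}]
We go through the cases of Lemma~\ref{epi}, noting that all composition factors of $H$ and $K$ satisfy $D_\pi$. Case (1) is excluded by Lemma~\ref{exc}.

\smallskip
\noindent\textbf{Case (2).} By Lemma~\ref{exc}, $q=2^e$ and one of the factors contains $Sp_8(q)$. If $13$ divides $q+1$, then $e$ is even, so $3\nmid q+1$. Hence $\pi\cap\pi(S)\subseteq\pi(q-1)$, and (C2) holds. The simple group $Sp_8(q)$ contains $SL_3(q)$, and so a non-nilpotent monomial subgroup $13^2{:}3$.

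\smallskip
\noindent\textbf{Case (3).} Take $t\in\pi\cap\pi(S)$ with $t\ne r$. Then $3\le r\le n<t$, and the equality of integer parts gives $n\ne4$. If $\eta=+$, then $q\ge8$. If in addition $n=3$, then $(q^2-1)_3=3$ excludes $q=8$, so $q\ge11$. If $\eta=-$, then $q\notin\{2,3,5,8\}$, since $t$ divides $q+1$. So $n$ is even by Lemma~\ref{exc}, and then $n\ge6$, $t\ge7$ and $q\ge13$.

By Lemmas~\ref{lin} and~\ref{uni}, $T=L^\eta_{n-1}(q)$ is a composition factor of $K$. Its order is divisible by $t$. It is also divisible by $r$, because $r$ divides $q^{r-1}-1$ but not $q-\eta$, and $r-1$ is even and at most $n-1$. This contradicts Lemma~\ref{dpi}(b).

\smallskip
\noindent\textbf{Case (4).} Take $t\in\pi\cap\pi(S)$ with $t\ne p$. If $S$ is exceptional, then by Lemma~\ref{exc} we have $p=3$, and $L_3(q)$ is a composition factor of $H$ or $K$. This contradicts Lemma~\ref{dpi}(a).

So $S$ is classical, and $3\le p\le w(S)<t$. Then $t\nmid p^2-1$, so $e\ge3$ and $q\ge27$. Thus the hypotheses on $q$ in Lemmas~\ref{lin}--\ref{eight} hold. Each composition factor $T$ provided by those lemmas has order divisible by $pt$, so $w(T)<p$ by Lemma~\ref{dpi}(a). We obtain the following.
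\begin{itemize}\itemsep=0pt
\item If $S=L_n(q)$, then either $n=4$ and $p=3$, or $n-1<p\le n$.
\item If $S$ is unitary, then $S=U_{2m}(q)$ and $m-1<p\le m$.
\item If $S=PSp_{2m}(q)$, then $m-1<p\le m$.
\item If $S=\Omega_{2m+1}(q)$, then either $m=p=3$, or $m\ge4$ and $m-1<p\le m$.
\item If $S=P\Omega^-_{2m}(q)$ with $m\ge4$, then $m-2<p\le m-1$. This is impossible, since $m$ and $p$ are both odd.
\item If $S=P\Omega^+_8(q)$, then $p=3\le w(T)$, which is impossible.
\item If $S=P\Omega^+_{2m}(q)$ with $m\ge5$, then $m-1<p\le m$.
\end{itemize}
Hence (C1) holds. In each surviving case the same lemmas show that $H$ or $K$ has a section $L_2(q)$. A Borel subgroup of $L_2(q)$ contains a Frobenius group of order $qt$, which is a non-nilpotent $\pi$-group.
\end{proof}

\section{The $\pi$-critical groups}

It remains to see that no $\pi$-critical group can be removed from the list. The factorizations used below are known; see \cite{HLS}, \cite{LPS}, and \cite[Theorem 1.1]{LX} for those with a soluble factor.

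\begin{pro}\label{crit}
Let $S$ be $\pi$-critical. Then $S$ does not satisfy $D_\pi$, and it is the socle of an almost simple $E_\pi$-group which is a product of two $D_\pi$-subgroups.
\end{pro}
\begin{proof}
By Lemma~\ref{dpi}(a) and (c), $S$ does not satisfy $D_\pi$.

Suppose that (C2) holds. For an odd prime $t$ dividing $q-1$ we have $(q^i-1)_t=(q-1)_t\,i_t$. The order formula for $F_4(q)$ then shows that the soluble subgroup $(q-1)^4.W(S)$ has $\pi'$-index. So $S$ satisfies $E_\pi$. By Lemmas~\ref{exc} and~\ref{dpi}(c), it is a product of two $D_\pi$-subgroups.

Suppose that (C1) holds. By the Bruhat decomposition, the index of a Borel subgroup of $S$ is prime to $p$ and congruent to $|W(S)|$ modulo $q-1$. So this index is a $\pi'$-number, and $S$ satisfies $E_\pi$. By Lemma~\ref{dpi}(a), a classical simple section $T$ of $S$ satisfies $D_\pi$ provided that it is defined over $GF(q)$ or $GF(q^p)$ and $w(T)<p$.

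The group $L_p(q)=PGL_p(q)$ is the product of a Singer cycle and $P_1$. The group $PSp_{2p}(q)$ is the product of $PSp_2(q^p)$ and $P_1$. The non-abelian composition factors of these subgroups are $L_{p-1}(q)$, $L_2(q^p)$ and $PSp_{2p-2}(q)$, which all satisfy $D_\pi$.

In the other three cases, let $I$ be the isometry group of the natural module, and let $E$ be a totally singular subspace of dimension $p$. Let $J$ consist of the isometries which stabilize $E$ and induce on it an element of a fixed Singer cycle of $GL(E)$. Then $J$ is soluble. Choose a non-singular vector $v$, with $v^\perp$ of minus type if $S=\Omega_{2p+1}(q)$. No vector of the orbit $v^I$ lies in $E^\perp$, so each of them defines a non-zero linear form on $E$.

Let $v'\in v^I$. After moving $v'$ by an element of $J$, we may assume that $v$ and $v'$ define the same form on $E$. By Witt's theorem some isometry fixes $E$ pointwise and maps $v'$ to $v$. So $J$ is transitive on $v^I$, that is, $I=JI_v$.

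The only non-abelian composition factor of $I_v$ is $U_{2p-1}(q)$, $P\Omega^-_{2p}(q)$ or $\Omega_{2p-1}(q)$, according as $S$ is $U_{2p}(q)$, $\Omega_{2p+1}(q)$ or $P\Omega_{2p}^+(q)$. In each case $w=p-1$, so $I_v$ satisfies $D_\pi$. Finally, $I/Z(I)$ is almost simple with socle $S$ of index a power of $2$, so it satisfies $E_\pi$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We may assume that $|\pi|\ge2$. If $G$ satisfies $D_\pi$, then it satisfies $E_\pi$, and by Proposition~\ref{crit} it has no $\pi$-critical composition factor.

Suppose that $G$ satisfies $E_\pi$ but not $D_\pi$. By Lemma~\ref{hall}, some non-abelian composition factor $S$ of $G$ satisfies $E_\pi$ but not $D_\pi$. Let $X=HK$ be as in Proposition~\ref{red}. Since $H$ and $K$ satisfy $D_\pi$, neither contains $S$, so the factorization is proper. By Proposition~\ref{as}, $S$ is $\pi$-critical. This proves (a).

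Proposition~\ref{as} also gives a non-abelian simple section of $A$ or $B$ with a non-nilpotent $\pi$-subgroup. This simple group is a section of some composition factor $L$ of $A$ or $B$. Every $\pi$-subgroup of a section of $L$ is the image of a $\pi$-subgroup of $L$, so $L$ has a non-nilpotent $\pi$-subgroup. By Lemma~\ref{hall}(c), $L$ has no nilpotent Hall $\pi$-subgroup. This proves (b).

The last assertion follows from Proposition~\ref{crit} and Lemma~\ref{hall}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sep}]
Each composition factor of $A$ or $B$ is cyclic or a $\pi'$-group. So $A$ and $B$ satisfy $D_\pi$, and (i) and (ii) are equivalent by part (b) of the Main Theorem. That (i) implies (iii) is \cite[Lemma 1.3.2]{AFG}. If (iii) holds, then $A_\pi B_\pi$ is a $\pi$-subgroup of order $|A_\pi||B_\pi|/|A_\pi\cap B_\pi|$. This number is divisible by the $\pi$-part of $|G|=|A||B|/|A\cap B|$, so (ii) holds. Finally, if $B$ is a $\pi'$-group, then (iii) holds with $B_\pi=1$.
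\end{proof}

\end{document}
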